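\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\J{{\mathcal J}}
\def\KK{\overline{K}}
\newcommand{\e}{\epsilon}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\title[Heights along non-generic orbits]{Heights associated with subschemes along non-generic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
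Let $f$ be a surjective self-morphism of a smooth projective variety $X$ over a number field, $Y$ a closed subscheme, and $x$ a point of arithmetic degree $\alpha>1$. Suppose the points of the orbit of $x$ with $h_Y\geq \e h_H$ are dense in a subvariety $Z$. Assuming Vojta's conjecture, we prove that the codimension $c$ of $Y\cap Z$ in $Z$ satisfies $c\leq 1$ or $\alpha^c\leq e(Y)$. Matsuzawa treated the case $Z=X$, $e(Y)<\alpha$. For finite $Y$, using truncated counting functions, we obtain $h_Y/h_H\to0$ along every dense orbit that meets the ramification divisor finitely often, provided $e(Y)<\alpha^2$. We also identify the obstruction for polarized morphisms and prove an unconditional gap principle for the exceptional indices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f\colon X\longrightarrow X$ be a surjective self-morphism of a smooth projective geometrically irreducible variety over a number field $K$. The height $h_Y$ of a closed subscheme $Y$ of codimension at least two generalizes the logarithm of a greatest common divisor \cite{sil05}. If $h_H$ is an ample height, one expects
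\begin{align}\label{eq:limit}
\lim_{n\to\infty}\frac{h_Y(f^n(x))}{h_H(f^n(x))}=0
\end{align}
unless there is a geometric obstruction.

The paper \cite{ma20b} begins with the example
\begin{align}\label{eq:example}
f(s:t:u)=(s^2+t^2+u^2:tu:s^2+tu),\qquad x=(1:1:1).
\end{align}
If $f^n(x)=(a(n):b(n):c(n))$ in lowest terms, then \eqref{eq:limit} for $Y=\{(0:0:1)\}$ gives $\log\gcd(a(n),b(n))=o(2^n)$. The main theorem of that paper involves the arithmetic degree and a ramification invariant:
\[
\alpha_f(x)=\lim_{n\to\infty}\max\{1,h_H(f^n(x))\}^{1/n},\qquad e(Y)=\lim_{k\to\infty}e_k^{1/k}.
\]
Here $e_k$ is the largest multiplicity of $f^k$ at a point of $f^{-k}(Y)$. For $\e>0$ we write
\[
x_n=f^n(x),\qquad \Sigma_\e=\{n\geq0\mid h_Y(x_n)\geq\e h_H(x_n)\}.
\]

\begin{thm}[Matsuzawa {\cite[Theorem 1.6]{ma20b}}]\label{thm:old}
Assume Vojta's conjecture. If $\codim Y\geq2$ and $e(Y)<\alpha_f(x)$, then $\{x_n\mid n\in\Sigma_\e\}$ is not Zariski dense in $X$.
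\end{thm}

This yields \eqref{eq:limit} when the orbit is \emph{generic}, that is, when it meets every proper closed subset in a finite set. Genericity is hard to verify, already in \eqref{eq:example}. Matsuzawa conjectured that Zariski density suffices \cite[Conjecture 5.1]{ma20b}. He also asked whether $\alpha_f(x)$ can be replaced by the dynamical degree $d_{\codim Y}(f)$ in the hypothesis \cite[Question 5.12]{ma20b}. We make progress on both problems.

Let us recall the related work. Huang \cite{huang} treated generic orbits of split maps of $\P^1\times\P^1$ under Vojta's conjecture. Unconditional results are known on tori \cite{bcz,lev19} and on abelian surfaces \cite{lev26}. Matsuzawa \cite{ma25} proved \eqref{eq:limit} unconditionally for generic orbits when $d_c(f)^{1/c}<\alpha_f(x)$, where $c=\codim Y$. That inequality never holds for self-morphisms of $\P^N$.

Finally, as reported in \cite[\S1]{lev26}, two proofs of Vojta's conjecture with truncated counting functions were announced in December 2026, one by Alp\"oge and a collaborator and one by OpenAI. We have not checked them, so we keep Conjectures \ref{conj:vojta} and \ref{conj:abc} as explicit hypotheses. Both are special cases of the announced statement.

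\subsection{Main theorems}

Our first theorem puts no condition on the position of the orbit or on $e(Y)$.

\begin{thm}\label{thm:main}
Assume Vojta's conjecture (Conjecture \ref{conj:vojta}). Let $Y\subset X$ be a proper closed subscheme, let $x\in X(K)$ satisfy $\alpha_f(x)>1$, and let $\e>0$. Let $Z\subset X$ be a subvariety of positive dimension such that $Z\cap\{x_n\mid n\in\Sigma_\e\}$ is Zariski dense in $Z$. Then $Y\cap Z\neq\emptyset$, and $c=\dim Z-\dim(Y\cap Z)$ satisfies
\[
c\leq1\qquad\text{or}\qquad \alpha_f(x)^c\leq e(Y).
\]
\end{thm}

Both alternatives are needed, and equality occurs in the second (Example \ref{ex:sharp}). Applying the theorem to the components of the closure of the exceptional points gives the following.

\begin{cor}\label{cor:main}
Assume Conjecture \ref{conj:vojta}, and let $Z_\e$ be the Zariski closure of $\{x_n\mid n\in\Sigma_\e\}$.
\begin{enumerate}
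\item If $e(Y)<\alpha_f(x)^2$, then $\dim Z_\e\leq\dim Y+1$.
\item If $\codim Y\geq2$ and $e(Y)<\alpha_f(x)^{\codim Y}$, then $Z_\e\neq X$. In this case \eqref{eq:limit} holds if the orbit is generic.
\end{enumerate}
\end{cor}

We have $d_c(f)\leq d_1(f)^c$ for every $c$. So under Vojta's conjecture, (2) answers \cite[Question 5.12]{ma20b} for generic orbits with $\alpha_f(x)=d_1(f)$. This includes all generic orbits on $\P^N$.

For finite $Y$, the case of ordinary greatest common divisors, we can replace genericity by a condition on one explicit divisor.

\begin{thm}\label{thm:finite}
Assume Conjectures \ref{conj:vojta} and \ref{conj:abc}. Let $\dim Y=0$ and let $x\in X(K)$ satisfy $e(Y)<\alpha_f(x)^2$. Suppose that
\begin{itemize}
\item the orbit of $x$ is not contained in a finite union of curves;
\item only finitely many $x_n$ lie on the ramification divisor of $f$.
\end{itemize}
Then \eqref{eq:limit} holds.
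\end{thm}

For a dense orbit, the second condition is automatic if $f$ is post-critically finite or a split map of $(\P^1)^N$. Under the two conjectures, the theorem also settles the example \eqref{eq:example}. See Examples \ref{ex:intro} and \ref{ex:split}.

When $Z=X$ there is a finer invariant than $e(Y)$. Let $\I_k$ be the ideal of the scheme $f^{-k}(Y)$, and put
\[
m_k=\max_{z\in X(\KK)}\ord_z\I_k .
\]
We will see that $m_k=O(e_k^{1/\codim Y})$. Thus the condition $m_k=o(\alpha_f(x)^k)$ is weaker than the one in Corollary \ref{cor:main} (2).

\begin{thm}\label{thm:criterion}
Let $\codim Y\geq2$.
\begin{enumerate}
\item Assume Conjecture \ref{conj:vojta}. If $m_k=o(\alpha_f(x)^k)$, then $Z_\e\neq X$ for all $\e>0$.
\item Suppose $f^*H\sim dH$ with $H$ ample and $d\geq2$, and suppose $m_k\neq o(d^k)$. Then $Y_{\KK}$ contains a subvariety that is totally invariant under an iterate of $f$. Moreover, after a finite extension of $K$, there is $z\in X(K)$ with the following property. For all but finitely many places $v$, and for every $x\in X(K)$ congruent to $z$ modulo $v$, some $\Sigma_\e$ contains an infinite arithmetic progression.
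\end{enumerate}
\end{thm}

The last theorem uses no conjecture.

\begin{thm}\label{thm:gap}
Let $\codim Y\geq2$ and $m_k=o(\alpha_f(x)^k)$. For every $\e>0$ there is an integer $L$ such that, for every set $\Lambda$ of $L$ non-negative integers, the set
\[
\{x_n\mid n+\Lambda\subset\Sigma_\e\}
\]
is not Zariski dense. Consequently:
\begin{enumerate}
\item if the orbit is Zariski dense, then $\Sigma_\e$ has Banach density zero;
\item if the orbit is generic and $\Sigma_\e=\{n_1<n_2<\cdots\}$ is infinite, then $n_{i+L}-n_i\to\infty$.
\end{enumerate}
\end{thm}

\begin{rmk}
We do not prove \cite[Conjecture 5.1]{ma20b} in full. Under Conjecture \ref{conj:vojta}, Theorem \ref{thm:main} reduces it to the Dynamical Mordell--Lang conjecture for subvarieties of dimension at most $\dim Y+1$. We supply this only for curves, and only under the ramification hypothesis of Theorem \ref{thm:finite}. In Theorem \ref{thm:criterion} (2) we do not prove that the residue class of $z$ contains a point with dense orbit.
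\end{rmk}

In \S\ref{sec:heights} we state the two conjectures and recall the growth of heights. Section \ref{sec:mult} contains the local estimate behind Theorem \ref{thm:main}. We prove Theorems \ref{thm:main} and \ref{thm:criterion} in \S\ref{sec:growth}, Theorem \ref{thm:finite} in \S\ref{sec:curves}, and Theorem \ref{thm:gap} in \S\ref{sec:gap}.

\medskip
\noindent{\bf Convention}
\begin{itemize}
\item Varieties are irreducible and reduced. A variety is \emph{nice} if it is smooth, projective and geometrically irreducible.
\item $X$ is nice of dimension $N$ and $f$ is surjective, hence finite and flat. The subscheme $Y$ is non-empty.
\item $R_g$ denotes the ramification divisor of a surjective morphism $g\colon X\longrightarrow X$. Thus $R_g\sim K_X-g^*K_X$.
\item Geometric arguments take place over $\KK$. We omit pull-backs of divisors to birational models from the notation.
\end{itemize}

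\section{Height functions and Vojta's conjectures}\label{sec:heights}

We use the functorial properties of heights associated with subschemes \cite{sil87}. In particular, $h_Y$ is bounded on a closed subset disjoint from $Y$. The height of an effective or big $\R$-Cartier divisor is bounded below outside a proper closed subset.

A change of ample height only changes $\e$ by a constant factor. We therefore assume that $H$ is very ample, that $\I_Y\otimes\O(H)$ is globally generated, that $H\pm K_X$ are nef, and that $h_H\geq1$. We write
\[
\alpha=\alpha_f(x),\qquad h_n=h_H(x_n).
\]
Suppose $\alpha>1$. Sano \cite[Theorem 1.1]{sano} proved that there are an integer $l\geq0$ and constants $C_1,C_2>0$ with $C_1n^l\alpha^n\leq h_n\leq C_2n^l\alpha^n$ for $n\geq1$. Hence there is $\kappa\geq1$, \emph{independent of $k$}, such that for every $k\geq0$ and all $n$ large in terms of $k$,
\begin{align}\label{eq:sano}
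\kappa^{-1}\alpha^kh_n\leq h_{n+k}\leq\kappa\alpha^kh_n,\qquad \sum_{i=0}^{n-k}h_i\leq\kappa\alpha^{-k}h_n .
\end{align}

We need the following two special cases of Vojta's conjectures \cite{vojta98}.

\begin{conj}\label{conj:vojta}
Let $V$ be a nice variety over $K$, $B$ a big divisor on $V$, and $\delta>0$. Then $h_{K_V}\leq\delta h_B$ on $V(K)$ outside a proper closed subset.
\end{conj}

For a finite place $v$ put $\deg v=[K:\Q]^{-1}\log\sharp(\O_K/\mathfrak p_v)$.

\begin{conj}\label{conj:abc}
Let $V$ be a nice curve over $K$, $D$ a reduced effective divisor, $B$ an ample divisor, and $\delta>0$. Let $S$ be a finite set of places containing the archimedean ones. Then for all but finitely many $z\in V(K)$,
\[
\sum_{v\notin S}\min\{\lambda_{D,v}(z),\deg v\}\geq h_D(z)+h_{K_V}(z)-\delta h_B(z).
\]
\end{conj}

\section{Multiplicities and discrepancies}\label{sec:mult}

\subsection{The invariant $e(Y)$}

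The multiplicity $e_g(\xi)$ of a surjective self-morphism $g$ at a scheme point $\xi$ is the length of $\O_{X,\xi}/\mathfrak m_{g(\xi)}\O_{X,\xi}$. By flatness, extending an ideal from $\O_{X,g(\xi)}$ to $\O_{X,\xi}$ multiplies its colength by $e_g(\xi)$. For a scheme point $\eta$ put
\[
e_-(\eta)=\lim_{k\to\infty}\max\{e_{f^k}(\xi)\mid f^k(\xi)=\eta\}^{1/k}.
\]
By \cite[Theorem 4.8]{ma20a}, which builds on work of Gignac, we have $e(Y)=\max_{\eta\in Y}e_-(\eta)$ and
\begin{align}\label{eq:gignac}
e_-(\eta)=\max\{e_{f^s}(\theta)^{1/s}\mid s\geq1,\ f^s(\theta)=\theta,\ \eta\in\overline{\{\theta\}}\}.
\end{align}
See also \cite[\S4]{ma20b}.

Suppose $f^*H\sim dH$, $f^s(\theta)=\theta$ and $V=\overline{\{\theta\}}$. The cycle $(f^s)^*[V]$ has degree $d^{s\codim V}\deg V$, and it contains $V$ with coefficient $e_{f^s}(\theta)$. Therefore
\begin{align}\label{eq:total}
e_{f^s}(\theta)\leq d^{s\codim V},\ \text{with equality only if }f^{-s}(V)=V\text{ as sets.}
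\end{align}

\subsection{Log discrepancies}

Let $w=b\ord_\Gamma$, where $b>0$ and $\Gamma$ is a prime divisor on a normal birational model $X'$ over $X$. The log discrepancy of $w$ is $a(w)=b(1+\ord_\Gamma K_{X'/X})$. For a surjective self-morphism $g$ put $g_*w(\varphi)=w(\varphi\circ g)$. We use three standard facts about a non-zero ideal $\fa$. See \cite[Chapter 9]{laz} and the proof of \cite[Proposition 5.20]{km}.
\begin{itemize}
\item[(D1)] If $\xi$ is the center of $w$, then $w(\fa)\leq a(w)\ord_\xi\fa$.
\item[(D2)] $a(g_*w)=a(w)+w(R_g)$.
\item[(D3)] The multiplier ideal satisfies $w(\J(\fa^t))\geq tw(\fa)-a(w)$. It is trivial at each point $z$ with $t\ord_z\fa<1$.
\end{itemize}

\subsection{Mather discrepancies}

We shall apply Vojta's conjecture to components of $f^{-k}(Z)$, whose singularities we cannot control. The suitable notion of discrepancy is then the following one from \cite{dei}.

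\begin{defn}
Let $Z'\subset X$ be a subvariety of dimension $r$, $\pi\colon\widetilde Z\longrightarrow Z'$ a resolution, and $\Gamma\subset\widetilde Z$ a prime divisor. The \emph{Mather discrepancy} $\hat k_\Gamma$ is the least order of vanishing of $\pi^*\omega$ along $\Gamma$, where $\omega$ runs over local sections of $\Omega_X^r$.
\end{defn}

If $\dim\pi(\Gamma)\leq r-2$, then $d\pi$ is not injective along $\Gamma$, so $\hat k_\Gamma\geq1$. If $Z'=X$, then $\hat k_\Gamma+1=a(\ord_\Gamma)$.

The next lemma is related to an inequality of de Fernex and Musta\c t\u a for ideals of finite colength \cite{dm}. We need subschemes of any dimension, and give a direct proof.

\begin{lem}\label{lem:mather}
Let $Z\subset X_{\KK}$ be a subvariety of dimension $r$ that meets $Y$, and suppose $c=r-\dim(Y\cap Z)\geq1$. There is a constant $C$ such that
\[
\ord_\Gamma\I_k\leq Ce_k^{1/c}(\hat k_\Gamma+1)
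\]
for all $k\geq0$, all components $Z'$ of $f^{-k}(Z)$, all resolutions $\pi\colon\widetilde Z\longrightarrow Z'$, and all prime divisors $\Gamma\subset\widetilde Z$.
\end{lem}

\begin{proof}
Choose $D_1,\dots,D_c\in|H|$ containing the scheme $Y$ such that $W=Z\cap D_1\cap\dots\cap D_c$ has dimension $r-c$. Choose a linear projection that induces a finite morphism $W\longrightarrow\P^{r-c}$. Let $C_0$ bound the lengths of its fibers.

We extend scalars to $\CC$. Put $w=\ord_\Gamma$. We may assume $w(\I_k)>0$. Take a general point $\tilde z\in\Gamma$, and put $z=\pi(\tilde z)$ and $y=f^k(z)\in Y\cap Z$. Let $g_1,\dots,g_c\in\I_{k,z}$ be the pull-backs by $f^k$ of local equations of the $D_i$. Let $u_1,\dots,u_{r-c}\in\O_{X,z}$ be the pull-backs of affine coordinates on $\P^{r-c}$ centered at the image of $y$. By flatness, $\O_{f^{-k}(Z),z}/(g,u)$ has length at most $C_0e_k$. So does its quotient $\O_{Z',z}/(g,u)$.

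Let $t_1,\dots,t_c,s_1,\dots,s_{r-c}$ be general linear combinations of the $u_i$ and of local coordinates of $X$ centered at $z$. Colength is upper semicontinuous, so
\[
\ell:=\dim_\CC\O_{Z',z}/(g,s)\leq C_0e_k .
\]
Also, the Jacobian determinant of $(t,s)$ in local coordinates at $\tilde z$ has order exactly $\hat k_\Gamma$ along $\Gamma$. Let $\partial_i$ be the derivation $\partial/\partial t_i$ relative to the functions $(t,s)$. By Cramer's rule, it is a holomorphic vector field near $\tilde z$ divided by this Jacobian. Hence every meromorphic germ $\varphi$ at $\tilde z$ satisfies
\begin{align}\label{eq:deriv}
w(\partial_i\varphi)\geq w(\varphi)-(\hat k_\Gamma+1).
\end{align}

By the Weierstrass finiteness theorem, $\O^{\rm an}_{Z',z}/(g)$ is generated as a $\CC\{s\}$-module by the classes of $\ell$ germs $b_1,\dots,b_\ell$. Put $n=\lfloor\ell^{1/c}\rfloor$. For $\beta\in\{0,\dots,n\}^c$ write
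\[
t^\beta=\sum_{j=1}^{\ell}p_{\beta j}(s)b_j+\rho_\beta,\qquad\rho_\beta\in(g).
\]
Since $(n+1)^c>\ell$, there are $q_\beta\in\CC\{s\}$, not all zero, with $\sum_\beta q_\beta p_{\beta j}=0$ for every $j$. Then
\[
P:=\sum_\beta q_\beta(s)t^\beta=\sum_\beta q_\beta(s)\rho_\beta .
\]
The number $\mu=\min_\beta w(q_\beta(s))$ is finite, because $s$ is generically submersive. The second expression for $P$ gives $w(P)\geq\mu+w(\I_k)$.

Among the $\beta$ with $w(q_\beta(s))=\mu$, choose one with $|\beta|$ maximal. Then $\partial^\beta P-\beta!\,q_\beta(s)$ is a combination, with holomorphic coefficients, of the $q_{\beta'}(s)$ with $|\beta'|>|\beta|$. Thus $w(\partial^\beta P)=\mu$. Now \eqref{eq:deriv} gives
\[
w(\I_k)\leq|\beta|(\hat k_\Gamma+1)\leq c\,(C_0e_k)^{1/c}(\hat k_\Gamma+1).\qedhere
\]
\end{proof}

Take $Z=X$ and let $\Gamma$ be the exceptional divisor of the blow-up of a point. The lemma then gives $m_k=O(e_k^{1/\codim Y})$, as stated in the introduction.

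\section{Growth of heights along arbitrary orbits}\label{sec:growth}

As in \cite{ma20b}, we apply Vojta's conjecture at $x_{n-k}$, whose height is much smaller than that of $x_n$.

\begin{proof}[Proof of Theorem \ref{thm:main} and Theorem \ref{thm:criterion} (1)]
Let $Z$ be as in Theorem \ref{thm:main}, and put $r=\dim Z$. It is geometrically irreducible, since its $K$-points are dense. The height $h_Y$ is unbounded on $Z$, so $Z$ meets $Y$.

Suppose $c\geq2$. Let $b_k$ be positive numbers such that
\begin{align}\label{eq:bk}
\ord_\Gamma\I_k\leq b_k(\hat k_\Gamma+1)
\end{align}
for all $\Gamma$ as in Lemma \ref{lem:mather}. We claim that
\begin{align}\label{eq:claim}
\e\leq2(r+2)\kappa\,b_k\alpha^{-k}\qquad\text{for every }k\geq0.
\end{align}

Fix $k$. The closure of $\{x_{n-k}\mid n\in\Sigma_\e,\ n\geq k,\ x_n\in Z\}$ maps onto $Z$ under $f^k$. It therefore has a component $Z'$ of dimension $r$, and $Z'$ is a geometrically irreducible component of $f^{-k}(Z)$. Take a projective resolution $\widetilde Z\longrightarrow Z'$ over $K$ on which $\I_k$ defines a Cartier divisor $E$.

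Every component $\Gamma$ of $E$ has image of dimension at most $r-2$, so $\hat k_\Gamma\geq1$. Choose a finite linear projection $Z'\longrightarrow\P^r$, and let $R$ be the ramification divisor of $\widetilde Z\longrightarrow\P^r$. The projection is a morphism on a neighborhood of $Z'$ in $X$, so $\ord_\Gamma R\geq\hat k_\Gamma$. By \eqref{eq:bk},
\[
E\leq2b_kR,\qquad R\sim K_{\widetilde Z}+(r+1)H.
\]
Apply Conjecture \ref{conj:vojta} to $\widetilde Z$ with $B=H$ and $\delta=1$. Outside a proper closed subset, the $K$-points of $\widetilde Z$ satisfy
\[
h_E\leq2b_k\bigl(h_{K_{\widetilde Z}}+(r+1)h_H\bigr)+O(1)\leq2(r+2)b_kh_H+O(1).
\]
Our points $x_{n-k}$ are dense in $Z'$, so this applies to the lifts of infinitely many of them. For these $n$, when $n$ is large, \eqref{eq:sano} gives
\[
\e h_n\leq h_Y(x_n)\leq2(r+2)b_k\kappa\alpha^{-k}h_n+O(1).
\]
Letting $n\to\infty$ proves \eqref{eq:claim}.

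By Lemma \ref{lem:mather} we may take $b_k=Ce_k^{1/c}$. Taking $k$-th roots in \eqref{eq:claim} gives $\alpha\leq e(Y)^{1/c}$, which proves Theorem \ref{thm:main}. If $Z=X$, then (D1) allows $b_k=m_k$, and \eqref{eq:claim} contradicts $m_k=o(\alpha^k)$. This proves Theorem \ref{thm:criterion} (1). (Its hypothesis forces $\alpha>1$, as $m_k\geq1$.)
\end{proof}

\begin{ex}\label{ex:sharp}
Let $f$ be the squaring map of $\P^2$. For $x=(2:1:1)$ and $Y=\{(1:1:1)\}$, the orbit lies on a line $Z$ through $Y$, and the ratio in \eqref{eq:limit} tends to $1$. Here $c=1$ and $e(Y)=1$. For $x=(2:6:1)$ and $Y=\{(0:0:1)\}$, the orbit is dense and the ratio is $\log2/\log6$ \cite[Example 5.4]{ma20b}. Here $c=2$ and $e(Y)=4=\alpha^2$.
\end{ex}

\begin{ex}
Extend $(u,v)\mapsto(2u+v^2,u^2)$ to a self-morphism of $\P^2$, and let $Y$ be the origin. It is totally invariant, so $e(Y)=4$. The first coordinate of $f^k$ has linear term $2^ku$, so $m_k=1$. Thus Theorem \ref{thm:criterion} (1) applies although Corollary \ref{cor:main} does not.
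\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:criterion} (2)]
We replace the polarization by a multiple satisfying the conditions of \S\ref{sec:heights}. The multiplicity of $R_{f^j}$ at any point is at most $(R_{f^j}\cdot H^{N-1})\leq(1+d^j)(H^N)$. By (D2), there is $C_0$ such that
\begin{align}\label{eq:C0}
a(f^j_*\ord_\xi)\leq C_0d^j
\end{align}
for all $j\geq0$ and all non-generic scheme points $\xi$ of $X_{\KK}$.

Let $r$ be the largest integer with the following property: for some $\delta>0$ and infinitely many $k$, there is a point $\xi_k$ of dimension $r$ with $\ord_{\xi_k}\I_k\geq\delta d^k$. By hypothesis $r$ exists. Put $T=(C_0+1)/\delta$. By maximality of $r$, there is $l$ such that the closed set $\{\ord\I_l\geq d^l/T\}$ has dimension at most $r$. By (D3), so does the zero locus of $\J=\J(\I_l^{T/d^l})$.

For $k>l$ in our infinite set, put $j=k-l$ and $w=f^j_*\ord_{\xi_k}$. By (D3) and \eqref{eq:C0},
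\[
w(\J)\geq Td^{-l}\delta d^k-C_0d^j=d^j .
\]
Hence $f^j(\xi_k)$ is the generic point of a component of the zero locus of $\J$. We may assume it is the same point $\eta$ for all these $k$.

Choose a system of parameters of $\O_{X,\eta}$ inside $\J_\eta$, of colength $\ell$ say. Its $N-r$ elements pull back to elements of order at least $d^j$ at $\xi_k$. In a regular local ring, the colength of a system of parameters is at least the product of their orders. So $\ell\,e_{f^j}(\xi_k)\geq d^{j(N-r)}$, and $e_-(\eta)\geq d^{N-r}$. By \eqref{eq:gignac} and \eqref{eq:total}, $\overline{\{\eta\}}$ is totally invariant under some $f^s$.

All the $\xi_k$ therefore lie in the finite cycle of $\eta$. We may assume that they equal one point $\xi$, and that all our $k$ lie in one class modulo $s$. Let $i\geq0$ be any integer in that class, and choose one of our $k$ with $k\geq i$. The valuation $f_*^{k-i}\ord_\xi$ has center $\xi$, so (D1) and \eqref{eq:C0} give
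\[
\delta d^k\leq(f^{k-i}_*\ord_\xi)(\I_i)\leq C_0d^{k-i}\ord_\xi\I_i .
\]
Thus $\ord_\xi\I_i\geq\delta d^i/C_0$. In particular $Y$ contains the closure of $f^i(\xi)$, which is totally invariant under $f^s$.

Take a closed point $z\in\overline{\{\xi\}}$, and extend $K$ so that it is rational. For almost all $v$, the data $X,f,Y$ have a model over $\O_v$ in which $X$ is smooth and projective and which computes $\lambda_{Y,v}$. On the residue disc of $z$, the pull-backs by $f^i$ of the equations of $Y$ are power series over $\O_v$ in coordinates centered at $z$. They have order at least $\delta d^i/C_0$. If $x$ lies in this disc, then
\[
h_Y(x_i)+O(1)\geq\lambda_{Y,v}(x_i)\geq\delta d^i\deg v/C_0 .
\]
Since $h_i=O(d^i)$, the assertion follows.
\end{proof}

\section{Orbits that meet a curve infinitely often}\label{sec:curves}

The $p$-adic method for the Dynamical Mordell--Lang conjecture \cite{bgt10} applies once there is a prime modulo which the orbit avoids the ramification divisor. We show that infinitely many returns to a curve produce such a prime. On a curve, a late return is congruent to a fixed early one modulo many primes, and the orbit is periodic modulo each of them. We then count these primes as in the work on primitive prime divisors \cite{gnt,sil13,ma20b}.

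\begin{prop}\label{prop:curve}
Assume Conjecture \ref{conj:abc}. Let $x\in X(K)$ satisfy $\alpha_f(x)>1$, and suppose only finitely many $x_n$ lie on $R_f$. If a curve $C\subset X$ contains infinitely many $x_n$, then the orbit is contained in a finite union of curves.
\end{prop}

\begin{proof}
Replacing $x$ by an iterate, we assume that no $x_n$ lies on $R_f$. Fix a smooth projective model of $X$ outside a finite set $S_0$ of places, on which $f$ extends. Extend $R_f$ as the zero scheme of the Jacobian. There is a constant $C_3$ such that for all $i$,
\begin{align}\label{eq:critprimes}
\sum_{v\notin S_0,\ x_i\in R_f\bmod v}\deg v\leq h_{R_f}(x_i)+O(1)\leq C_3h_i .
\end{align}
Put $\Delta=(H\cdot C)$, and fix $k\geq1$ with
\begin{align}\label{eq:choicek}
(C_3+4)\kappa\alpha^{-k}<1/\Delta .
\end{align}

\emph{Step 1. Choice of a prime.}
Some geometrically irreducible component of $f^{-k}(C)$ contains infinitely many points of the orbit. Let $V$ be its normalization and $\iota\colon V\longrightarrow X$ the natural map. Let $\phi\colon V\longrightarrow\widetilde C$ be the map to the normalization of $C$ induced by $f^k$. The sets $(f^j\circ\iota)^{-1}(R_f)$ are finite, since the orbit avoids $R_f$. We can therefore choose a smooth point $y=x_{n_0}$ of $C$ such that $D=\phi^*(y)$ is reduced and disjoint from these sets for $0\leq j<k$.

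Choose a finite set $S\supset S_0$ such that, for $v\notin S$ and $z\in V(K)$ with $\lambda_{D,v}(z)>0$, we have
\begin{align}\label{eq:cong}
f^k(\iota(z))\equiv y \bmod v,\qquad f^j(\iota(z))\notin R_f\bmod v\quad(0\leq j<k).
\end{align}
For infinitely many $n$ there is $z_n\in V(K)$ with $\iota(z_n)=x_{n-k}$. Heights on a curve are asymptotically proportional to degrees, so $h_D(z_n)=(1/\Delta+o(1))h_n$. The divisor $K_V+3\iota^*H$ has positive degree, so $h_{K_V}(z_n)\geq-3h_{n-k}-O(1)$. Conjecture \ref{conj:abc} with $B=\iota^*H$ and $\delta=1$, together with \eqref{eq:sano}, gives
\[
\sum_{v\notin S,\ \lambda_{D,v}(z_n)>0}\deg v\geq\bigl(1/\Delta-4\kappa\alpha^{-k}+o(1)\bigr)h_n .
\]
By \eqref{eq:critprimes} and \eqref{eq:sano}, the places $v\notin S$ at which some $x_i$ with $i<n-k$ reduces into $R_f$ have total degree at most $C_3\kappa\alpha^{-k}h_n$. By \eqref{eq:choicek}, for some large $n>n_0$ the displayed sum involves a place $v$ that is not among them. In view of \eqref{eq:cong}, this place satisfies
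\[
x_n\equiv x_{n_0}\bmod v,\qquad x_i\notin R_f\bmod v\quad(0\leq i<n).
\]

\emph{Step 2. Interpolation.}
The map $g=f^{n-n_0}$ fixes the reduction of $y$ and is \'etale there. Let $\varpi$ be a uniformizer at $v$, and $p$ the residue characteristic. Dividing local coordinates at $y$ by $\varpi$ identifies the residue disc with $\O_v^N$. In these coordinates $g$ is given by restricted power series over $\O_v$, and modulo $\varpi$ it is an invertible affine map. So an iterate of $g$ is the identity modulo $\varpi$. If a map is the identity modulo $\varpi^a$ with $a\geq1$, then its $p$-th iterate is the identity modulo $\varpi^{a+1}$. Thus some iterate $f^q$ of $g$ is the identity modulo $p^2$.

By Poonen's theorem \cite[Theorem 1]{poonen}, the iterates of such a map are interpolated by restricted power series. In particular $t\mapsto f^{qt}(y)$ is given by restricted power series in $t\in\Z_p$. For some $0\leq b<q$, we have $f^{qt}(y)\in f^{-b}(C)$ for infinitely many $t\geq0$. By Strassmann's theorem this holds for all $t\geq0$. Hence all but finitely many $x_n$ lie in $C\cup f(C)\cup\dots\cup f^{q-1}(C)$.
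\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Since $e(Y)\geq1$, we have $\alpha>1$. Suppose some $\Sigma_\e$ is infinite. By Corollary \ref{cor:main} (1), a curve contains infinitely many $x_n$. Proposition \ref{prop:curve} then contradicts the first hypothesis on the orbit.
\end{proof}

In the next two examples we assume Conjectures \ref{conj:vojta} and \ref{conj:abc}.

\begin{ex}\label{ex:intro}
For the map \eqref{eq:example}, $R_f$ is defined by $s(t^2-u^2)$. For $n\geq1$ we have $a(n)>0$ and $c(n)>b(n)>0$, so $x_n\notin R_f$. On the line $(t=0)$ the map is $(s:0:u)\mapsto(s^2+u^2:0:s^2)$. It preserves coprimality of the coordinates, so the orbit of $Y=\{(0:0:1)\}$ is an infinite subset of this line. As $Y$ is not periodic, \eqref{eq:gignac} and \eqref{eq:total} give $e(Y)\leq2<4$.

If the orbit of $x$ is dense, then $\alpha=2$ and Theorem \ref{thm:finite} applies. Otherwise, let $Z$ be the union of the one-dimensional components of its closure. Then $f(Z)\subset Z$, and $Z$ does not contain the line $(t=0)$. So $Z$ is disjoint from $Y$, and $h_Y(x_n)$ is bounded. In both cases
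\[
\log\gcd(a(n),b(n))=o(2^n).
\]
\end{ex}

\begin{ex}\label{ex:split}
Let $f=g_1\times g_2$ on $\P^1\times\P^1$, where the $g_i$ are rational functions of degree $d\geq2$. Let $Y=\{(y_1,y_2)\}$, where $y_i$ is not exceptional for $g_i$ for at least one $i$. Then $e(Y)<d^2$ by \eqref{eq:gignac} and \eqref{eq:total}. The divisor $R_f$ is a union of fibers, and a dense orbit meets each fiber at most once. So \eqref{eq:limit} holds for every Zariski dense orbit. This removes the genericity assumption from the theorem of \cite{huang}.
\end{ex}

\section{An unconditional gap principle}\label{sec:gap}

Garc\'ia-Fritz and Pasten \cite{gp} and Matsuzawa \cite{ma25} bound a generalized greatest common divisor by finding an effective divisor on a blow-up. We do this for many preimages of $Y$ simultaneously. For local heights, a statement of density zero type was obtained earlier in \cite{ma24}.

\begin{lem}\label{lem:diskant}
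Let $A,D$ be nef $\R$-Cartier divisors on a projective variety of dimension $N\geq2$. Suppose that $A$ is big, that $F=A-D$ is effective, and that $(D^N)\geq(1-\eta)(A^N)$ with $0<\eta<1$. Then $2\eta^{1/N}A-F$ is pseudo-effective.
\end{lem}

\begin{proof}
Scale so that $(A^N)=1$, and put $\tau=(D^{N-1}\cdot A)$. Then $1-\eta\leq(D^N)\leq\tau\leq1$. Let $s$ be the largest number such that $D-sA$ is pseudo-effective. The Diskant inequality for big and nef classes \cite[Theorem F]{bfj} states that
\[
\bigl(\tau^{1/(N-1)}-s\bigr)^N\leq\tau^{N/(N-1)}-(D^N).
\]
The right side is at most $\eta$. Hence $1-s\leq\eta+\eta^{1/N}\leq2\eta^{1/N}$. Since $D-sA=(1-s)A-F$, the lemma follows.
\end{proof}

The next fact is well known, and we include the short proof.

\begin{lem}\label{lem:rees}
Let $\Gamma$ be a prime divisor on the normalized blow-up $X'$ of a non-zero ideal $\fa\subset\O_X$, and suppose $b=\ord_\Gamma\fa>0$. Then $a(\ord_\Gamma)\leq Nb$.
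\end{lem}

\begin{proof}
Work on an affine open set containing the center of $\Gamma$, and take $g_0\in\fa$ of order $b$. The corresponding chart of the blow-up has coordinate ring generated by the $g/g_0$ with $g\in\fa$. Normalization is finite, so we can choose $u_i=g_i/g_0$, $1\leq i<N$, with algebraically independent restrictions to $\Gamma$. The form
\[
dg_0\wedge\dots\wedge dg_{N-1}=g_0^{N-1}dg_0\wedge du_1\wedge\dots\wedge du_{N-1}
\]
is regular on our open set and has order $Nb-1$ along $\Gamma$. Thus $\ord_\Gamma K_{X'/X}\leq Nb-1$.
\end{proof}

\begin{prop}\label{prop:many}
Let $\codim Y\geq2$, $\alpha>1$ and $M>2N^2$. Let $0=k_1<\dots<k_M$ be integers such that each difference $\sigma=k_i-k_{i-1}$ satisfies
\begin{align}\label{eq:spacing}
(N+2)m_\sigma\leq M^{-2}\alpha^\sigma .
\end{align}
Then there is $G\subset\{1,\dots,M\}$ with $\sharp G\geq M/2$ such that
\[
\sum_{i\in G}\alpha^{-k_i}h_Y(f^{k_i}(z))\leq6M^{-1/N}\sum_{i=1}^M\alpha^{-k_i}h_H(f^{k_i}(z))+O(1)
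\]
for all $z\in X(\KK)$ outside a proper closed subset.
\end{prop}

\begin{proof}
Put $X_0=X$, and let $X_i$ be the normalized blow-up of $\I_{k_1}\cdots\I_{k_i}$. It dominates $X_{i-1}$. Let $E_i$ be the Cartier divisor on $X_i$ defined by $\I_{k_i}$, and set
\[
H_i=(f^{k_i})^*H,\quad A_i=\alpha^{-k_i}H_i,\quad F_i=\alpha^{-k_i}E_i,\quad A=\sum_{i=1}^MA_i .
\]
The divisors $A_i-F_i$ are nef by the choice of $H$.

\emph{Step 1.} We show that every nef $\R$-Cartier divisor $P$ on $X_{i-1}$ satisfies
\begin{align}\label{eq:step1}
(F_i\cdot P^{N-1})\leq M^{-2}(A\cdot P^{N-1}).
\end{align}
For $i=1$ the left side is zero, since $\codim Y\geq2$. Let $i\geq2$, $j=k_{i-1}$ and $\sigma=k_i-j$. Let $\Gamma\subset X_{i-1}$ be a prime divisor such that $w=\ord_\Gamma$ satisfies $w(\I_{k_i})>0$. Then $\Gamma$ is exceptional over $X$, so Lemma \ref{lem:rees} applies to it. With (D1) and (D2) we get
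\[
w(\I_{k_i})=(f^j_*w)(\I_\sigma)\leq m_\sigma\bigl(a(w)+w(R_{f^j})\bigr)\leq m_\sigma\,w\Bigl(N\sum_{l<i}E_l+R_{f^j}\Bigr).
\]
So the push-forward of $E_i$ to $X_{i-1}$ is at most $m_\sigma(N\sum_{l<i}E_l+R_{f^j})$. The divisors $H_l-E_l$ and $H_1+H_{i-1}-R_{f^j}$ are nef. Therefore
\[
(E_i\cdot P^{N-1})\leq(N+2)m_\sigma\sum_{l<i}(H_l\cdot P^{N-1})\leq(N+2)m_\sigma\alpha^j(A\cdot P^{N-1}).
\]
Together with \eqref{eq:spacing}, this gives \eqref{eq:step1}.

\emph{Step 2.} The numbers $p_i=(A_i\cdot A^{N-1})/(A^N)$ are positive with sum $1$. So $G=\{i\mid p_i\leq2/M\}$ has at least $M/2$ elements. For $i\in G$, the Hodge index inequality gives
\begin{align}\label{eq:hodge}
(A_i^2\cdot A^{N-2})\leq p_i^2(A^N)\leq4M^{-2}(A^N).
\end{align}
Put $P_i=A-\sum_{l\in G,\,l\leq i}F_l$. This is a nef divisor on $X_i$, and $P_i\leq A$.

Fix $i\in G$, and put $T_b=(F_i\cdot P_{i-1}^{N-1-b}\cdot P_i^b)$ for $0\leq b<N$. By \eqref{eq:step1} we have $T_0\leq M^{-2}(A^N)$. For $b\leq N-2$ let $\Theta=P_{i-1}^{N-2-b}\cdot P_i^b$. Since $F_i$ is effective and $A_i$, $A_i-F_i$ are nef,
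\begin{align*}
T_{b+1}-T_b=-(F_i^2\cdot\Theta)&\leq(F_i\cdot(A_i-F_i)\cdot\Theta)\leq(A_i\cdot(A_i-F_i)\cdot\Theta)\\
&\leq(A_i^2\cdot\Theta)\leq(A_i^2\cdot A^{N-2}).
\end{align*}
By \eqref{eq:hodge} it follows that
\[
(P_{i-1}^N)-(P_i^N)=\sum_{b=0}^{N-1}T_b\leq2N^2M^{-2}(A^N).
\]
Summing over $i\in G$ gives $(P_M^N)\geq(1-2N^2/M)(A^N)$. Since $2N^2<3^N$, Lemma \ref{lem:diskant} shows that $6M^{-1/N}A-\sum_{i\in G}F_i$ is big. Its height is bounded below outside a proper closed subset, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The hypothesis forces $\alpha>1$. Choose an integer $M>\max\{2N^2,(12\kappa^2/\e)^N\}$. Choose $s\geq1$ such that \eqref{eq:spacing} holds for all $\sigma\geq s$, and put $L=Ms$. A set $\Lambda$ of $L$ integers contains $M$ elements $k+k_1<\dots<k+k_M$, with $k_1=0$, whose successive differences are at least $s$.

Suppose $n+\Lambda\subset\Sigma_\e$, and suppose $x_{n+k}$ lies outside the closed subset given by Proposition \ref{prop:many}. For large $n$, that proposition and \eqref{eq:sano} give
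\[
\frac{M\e}{2\kappa}\,h_{n+k}\leq6\kappa M^{1-1/N}h_{n+k}+O(1).
\]
By the choice of $M$, this holds for only finitely many $n$. The first assertion follows.

Now fix $\ell\geq L$. There are finitely many $\Lambda\subset[0,\ell)$. So there is a proper closed subset $Z$ that contains $x_n$ whenever $[n,n+\ell)$ contains $L$ elements of $\Sigma_\e$. A generic orbit meets $Z$ finitely often, and this proves (2).

By \cite[Theorem 1.4]{bgt15}, the set $\{n\mid x_n\in Z\}$ is a finite union of arithmetic progressions and a set of Banach density zero. If the orbit is dense, no infinite progression occurs, since the orbit would then lie, up to a finite set, in finitely many images of $Z$. Thus $\Sigma_\e$ has upper Banach density at most $L/\ell$. Letting $\ell\to\infty$ proves (1).
\end{proof}

\end{document}
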